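\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ve}{\varepsilon}
\newcommand{\BP}{\mathbf P}
\newcommand{\BE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Spectrum of the random $d$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random $d$-process builds a graph by adding random edges one at a time, keeping all degrees at most $d$. Wormald conjectured in 1999 that the outcome behaves like a uniformly random $d$-regular graph. By Friedman's theorem, it would then be nearly Ramanujan.

We find the limits of the extreme eigenvalues for every $d\ge3$, in terms of an explicit integral operator. The graph is nearly Ramanujan for $3\le d\le16$, but not for any $d\ge40$. In the second range it is at linear edit distance from a typical regular graph.

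The proof adapts the truncation method that Montealegre and Vu used for preferential attachment graphs.
\end{abstract}
\maketitle

\section{Introduction}

The simplest way to grow a regular graph is to start from $n$ isolated vertices and keep joining random pairs of vertices of degree less than $d$. This is the random $d$-process. Ruci\'nski and Wormald showed that it typically ends with $\lfloor dn/2\rfloor$ edges \cite{RW92}, and that the result is typically connected when $d\ge3$ \cite{RW02}. The evolution of the degrees \cite{RW23} and the local limit \cite{RSW} are also understood. Global properties are harder, because the probability of a given graph is a sum over all orderings of its edges.

For the uniform model, Friedman \cite{F} proved that every nontrivial eigenvalue has modulus at most $2\sqrt{d-1}+o(1)$. Such graphs are called nearly Ramanujan. This leads to two problems about the process.

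{\bf Question 1.} What is the second eigenvalue of the final graph? Is the graph nearly Ramanujan?

{\bf Conjecture 2} (Wormald \cite{W}). The final graph is contiguous to the uniformly random $d$-regular graph. That is, the same properties hold with probability tending to one in both models.

The conjecture would answer the question. Molloy, Surya and Warnke \cite{MSW} showed that its analogue fails for degree sequences that are not nearly regular. They count edges between vertices of small degree, which gives no information in the regular case. The recent preprint \cite{Ex} reports an excess of cycles in the $d$-process. Cycle counts can also obstruct contiguity, so we claim no priority for non-contiguity as such; nothing from \cite{Ex} is used here. We know of no earlier determination of the second eigenvalue for any $d\ge3$.

In this paper we find that eigenvalue for every $d\ge3$. For $d\ge40$ it exceeds Friedman's bound. As a consequence, Conjecture 2 fails for these $d$ even if one may alter a small linear number of edges, which is more than enough to destroy all short cycles.

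\section{New results}

\subsection{The model}
Fix $d\ge3$. A vertex is \emph{unsaturated} if its degree is less than $d$. A pair of distinct, non-adjacent, unsaturated vertices is \emph{admissible}. Let $G_0$ be the empty graph on $[n]$, and obtain $G_{i+1}$ from $G_i$ by adding a uniformly random admissible pair. When none is left we have the final graph $G$. Its unsaturated vertices form a clique, so there are at most $d$ of them.

Let $A$ be the adjacency matrix of $G$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and put $\rho=2\sqrt{d-1}$. Limits are taken as $n\to\infty$, and whp means with probability $1-o(1)$.

\subsection{The limits of the edge eigenvalues}
Write $\Poi(t)$ for a Poisson variable of mean $t$, and set
$$p_k(t)=\BP[\Poi(t)\le d-k]\quad(1\le k\le d),\qquad p=p_1,\qquad q=p_2.$$
On $L^2([0,\infty),p(t)\,dt)$ define
$$(K\varphi)(t)=\frac1{p(t)}\int_0^\infty q(s\vee t)\,\varphi(s)\,ds,$$
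where $s\vee t=\max(s,t)$. We check in the Appendix that $K$ is compact, self-adjoint and positive, with simple eigenvalues $d-1=\theta_1>\theta_2>\dots>0$. Put
$$\Lambda_k=\begin{cases}\theta_k+(d-1)/\theta_k&\text{if }\theta_k>\sqrt{d-1},\\ \rho&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{main}
For every $d\ge3$ and every fixed $k\ge1$, we have $\lambda_k\to\Lambda_k$ and $\lambda_{n+1-k}\to-\rho$ in probability.
\end{theorem}

Thus $G$ is nearly Ramanujan exactly when $\theta_2\le\sqrt{d-1}$. Both cases occur.

\begin{theorem}\label{range}
If $3\le d\le16$, then $\Lambda_2=\rho$. If $d\ge40$, then $\Lambda_2>\rho$.
\end{theorem}

\subsection{Distance from the uniform model}

\begin{theorem}\label{far}
Suppose that $\Lambda_2>\rho$, as is the case for $d\ge40$, and let $dn$ be even. There are $c>0$ and sets $\mathcal B_n$ of graphs on $[n]$ such that $G\in\mathcal B_n$ whp and the following holds for large $n$. With probability at least $1-e^{-cn}$, a uniformly random $d$-regular graph differs from every member of $\mathcal B_n$ in more than $cn$ edges.
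\end{theorem}

\subsection{Remarks}
Theorem \ref{main} covers $17\le d\le39$, but we have not decided on which side of $\sqrt{d-1}$ the number $\theta_2$ lies for these degrees. We also do not decide contiguity when $\Lambda_2=\rho$.

The plan comes from Montealegre and Vu \cite{MV}. They discard the first $\ve n$ vertices of a preferential attachment graph, where the growth rule is singular, and write the moments of what remains as integrals over arrival times. They treat the edge of the spectrum by separating a structured part from noise. Here the singular period is the last one, so we discard the last $\ve n$ edges. The structure is that vertices which saturate late tend to be joined to each other. Moments find the eigenvalues caused by this structure (Section \ref{smom}), and a determinant argument bounds the noise (Section \ref{strunc}). Since truncation could hide an outlying eigenvalue, we must then put the last edges back (Section \ref{sedge}).

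The operator $K$ is a form of the branching operator of the local limit, studied by R\'ath, Sz\H{o}ke and Warnke \cite{RSW} in connection with the giant component. The condition $\theta_2>\sqrt{d-1}$ is a Kesten--Stigum condition, as in the block model \cite{BLM}. The matrix used in Section \ref{strunc} is the Bethe Hessian \cite{SKZ}, and the potential is a log-determinant relaxation \cite{WJ}. Following a potential edge by edge is in the spirit of \cite{BSS}, and the way the estimate closes resembles \cite{GT}.

\section{Notation and Combinatorial Tools}

The letters $C,c$ denote positive constants independent of $n$. We write $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the semidefinite order. A graph $H$ has $e(H)$ edges, adjacency matrix $A_H$ and degree matrix $D_H$. Since $p_k(t)\asymp(1+t)^{d-k}e^{-t}$,
\begin{equation}\label{tails}
p_k(t)\le\frac{Cp(t)}{(1+t)^{k-1}},\qquad \int_0^t\frac{ds}{p(s)}\le\frac C{p(t)},\qquad\int_t^\infty p(s)\,ds\le Cp(t).
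\end{equation}

\begin{definition}
For small fixed $\ve>0$, the truncated graph is $G_m$, where $m=\lfloor(d/2-\ve)n\rfloor$.
\end{definition}

The graph $G_i$ has at least $n-2i/d$ unsaturated vertices, which is at least $2\ve n/d$ for $i\le m$. So each of the first $m$ steps picks a given pair with conditional probability $O(n^{-2})$, and $G_m$ has $O(1)$ cycles of each fixed length in expectation.

As $\ve$ is arbitrary and degrees are bounded, whp $G$ has $o(n)$ cycles of each fixed length. Its spectral moments therefore converge to those of the $d$-regular tree, whose spectral measure has support $[-\rho,\rho]$ \cite{McK}. Hence, for fixed $k$, whp
\begin{equation}\label{bulk}
\lambda_k\ge\rho-o(1),\qquad\lambda_{n+1-k}\le-\rho+o(1).
\end{equation}

In a $d$-regular graph $H$, non-backtracking walks of length $k$ are counted by the entries of $a_k(A_H)$, where the polynomials $a_k$ are given by
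\begin{equation}\label{nb}
\sum_{k\ge0}a_k(\lambda)z^{-k}=\frac{z-1/z}{z+(d-1)/z-\lambda}\qquad(|z|\text{ large}).
\end{equation}

The next lemma is a fractional form of a bound of Hayes \cite{H}.

\begin{lemma}\label{orient}
Let $H$ have maximum degree at most $d$, and suppose that every vertex set $S$ spans at most $(1+\eta)|S|$ edges. Then $\|A_H\|\le(2+\eta)\sqrt{d-1}$.
\end{lemma}
\begin{proof}
By the fractional form of Hall's theorem, each edge $vw$ can be split into shares $\alpha$ for $v$ and $1-\alpha$ for $w$, so that every vertex receives a total $\ell_v\le1+\eta$. With $r=\sqrt{d-1}$,
$$2|f_vf_w|\le\alpha(rf_v^2+f_w^2/r)+(1-\alpha)(rf_w^2+f_v^2/r).$$
After summing over the edges, the coefficient of $f_v^2$ is at most $\ell_vr+(d-\ell_v)/r\le(2+\eta)r$.
\end{proof}

\section{Tools from Linear Algebra}\label{slin}

We use two standard facts about symmetric $n\times n$ matrices. If $\psi$ is $L$-Lipschitz, the Hoffman--Wielandt inequality gives
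\begin{equation}\label{hw}
|\Tr\psi(N)-\Tr\psi(N_0)|\le L\sqrt n\,\|N-N_0\|_F.
\end{equation}
If $0\prec N,N_0\preceq LI$, Taylor's formula gives
\begin{equation}\label{convex}
-\log\det N\ge-\log\det N_0-\Tr N_0^{-1}(N-N_0)+\frac{\|N-N_0\|_F^2}{2L^2}.
\end{equation}

Fix a real $x$ with $0<|x|<1/\sqrt{d-1}$, and let
$$Q=\frac1{1-x^2}\begin{pmatrix}x^2&-x\\-x&x^2\end{pmatrix},\qquad\text{so that}\qquad(I+Q)^{-1}=\begin{pmatrix}1&x\\x&1\end{pmatrix}.$$
Let $Q^{vw}$ be the $n\times n$ matrix with $Q$ in rows and columns $v,w$ and zeros elsewhere. For a graph $H$ of maximum degree at most $d$, put
\begin{equation}\label{bethe}
B(H)=I+\sum_{vw\in E(H)}Q^{vw}=\frac{I-xA_H+x^2(D_H-I)}{1-x^2}.
\end{equation}
Set $b=(1-|x|\sqrt{d-1})^2$ and $\psi(y)=1/\max(y,b)$.

\begin{lemma}\label{local}
Let $H$ have $n$ vertices, maximum degree at most $d$, and $o(n)$ cycles of each fixed length. Then $N_0=\psi(B(H))^{-1}$ satisfies $bI\preceq N_0\preceq CI$ and
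$$\|N_0-B(H)\|_F^2=o(n),\qquad\sum_v|N_0^{-1}(v,v)-1|=o(n),$$
$$\log\det N_0=-e(H)\log(1-x^2)+o(n).$$
\end{lemma}

The proof is in the Appendix. The next lemma describes the effect of one new edge.

\begin{lemma}\label{update}
Let $N\succ0$, and suppose that $R=N^{-1}$ has unit diagonal. Let $u$ be a probability vector and $v\ne w$. Put $y=Ru$, $\bar g=u^TRu$ and $g=R_{vw}$. Then $N'=N+2uu^T+Q^{vw}$ is positive definite, and
$$\log\frac{(1-x^2)\det N'}{\det N}\ge2\bar g-2xg-C(\bar g^2+g^2+y_v^2+y_w^2),$$
where $C$ depends only on $x$.
\end{lemma}
\begin{proof}
All entries of $R$ lie in $[-1,1]$, and $\bar g\ge0$. Adding $2uu^T$ multiplies the determinant by $1+2\bar g$ and changes the inverse to $R'=R-2yy^T/(1+2\bar g)$. Let $\Gamma,\Gamma'$ be the restrictions of $R,R'$ to $\{v,w\}$. Then $0\preceq\Gamma'\preceq\Gamma\preceq2I$ and $\|\Gamma-\Gamma'\|\le2(y_v^2+y_w^2)$.

The eigenvalues of $Q$ are $-x/(1+x)$ and $x/(1-x)$. So for $0\preceq Y\preceq2I$,
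$$I+Y^{1/2}QY^{1/2}\succeq\frac{1-|x|}{1+|x|}I.$$
Hence $N'\succ0$, and $\log\det(I+QY)$ is Lipschitz on this set of $Y$. Adding $Q^{vw}$ multiplies the determinant by $\det(I+Q\Gamma')$. Finally, $Q$ and $\Gamma$ share the eigenvectors $(1,\pm1)$, which gives
$$\det(I+Q\Gamma)=\frac{(1-xg)^2}{1-x^2}.$$
Expand $\log(1+2\bar g)+2\log(1-xg)$ to first order to finish.
\end{proof}

\section{Tools from Probability}

We run the process in continuous time. Let $\chi_t$ be the indicator vector of the unsaturated vertices at time $t$, and let $U=U(t)$ be their number. Each admissible pair is added at rate $1/U$. The jump chain is the $d$-process, and each unsaturated vertex gains edges at a rate between $1-d/U$ and $1$.

Define $t_*\sim\log n$ by $np(t_*)=\sqrt{\log n}$. Let $\cE_1$ be the event that
\begin{equation}\label{Ubound}
np(t)/10\le U(t)\le10np(t)\qquad\text{for all }t\le t_*.
\end{equation}

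\begin{lemma}\label{Ulem}
For all $t$ we have $\BE(U(t)-np(t))^2\le C(np(t)+1)$. The event $\cE_1$ holds whp.
\end{lemma}
\begin{proof}
For $s\le t$ put
$$M_s=\sum_v\BP[\Poi(t-s)\le d-1-\deg_s v],$$
where the probability refers only to the Poisson variable. Then $M_0=np(t)$ and $M_t=U(t)$. Let $\Delta_v=\BP[\Poi(t-s)=d-1-\deg_sv]\le p(t-s)$, which vanishes for saturated $v$. The term of $v$ grows at rate $\Delta_v$ between jumps, and drops by $\Delta_v$ when $v$ gains an edge. So the drift of $M$ lies in $[0,d\,p(t-s)]$. Its predictable quadratic variation grows at rate at most $2\sum_v\Delta_v^2\le2p(t-s)M_s$. Since $\int_0^\infty p=d$, the first claim follows.

Apply Chebyshev's inequality at the nonnegative times $t_*,t_*-1,\dots$. With probability $1-O(1/\sqrt{\log n})$, $U$ is within a factor $2$ of $np$ at all of them. Now \eqref{Ubound} follows from monotonicity and $p(t+1)\ge p(t)/e$.
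\end{proof}

We next estimate the probability that a given subgraph appears at given times.

\begin{definition}
Let $H$ be a graph on a subset of $[n]$, of maximum degree at most $d$. A schedule assigns distinct times $t_e\le t_*$ to its edges. It also assigns to each vertex a pair $(k_v,t_v)$, with $1\le k_v\le d$ and $t_v\le t_*$, of one of two kinds:
\begin{itemize}
\item $k_v=\deg_Hv$, and $t_v$ is the last time of an edge of $H$ at $v$;
\item $k_v>\deg_Hv$, and $t_v$ is later than all edges of $H$ at $v$.
\end{itemize}
The schedule is met if each $e$ arrives at time $t_e$, and each $v$ gains at most $d-k_v$ edges outside $H$ by time $t_v$.
\end{definition}

The pairs $(k_v,t_v)$ may depend on the edge times.

\begin{theorem}\label{density}
Let $H$ have $s$ vertices. The density, in the variables $t_e$, of the event that $\cE_1$ holds and the schedule is met is at most $C^s$ times
\begin{equation}\label{dens}
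\prod_vp_{k_v}(t_v)\prod_e\frac1{np(t_e)}.
\end{equation}
Here $C$ depends only on $d$. If $s$ and all the times are bounded, the density is $1+o(1)$ times \eqref{dens}, uniformly.
\end{theorem}
\begin{proof}
Consider the forced process, in which the pairs of $H$ never arrive spontaneously, and each $e$ is inserted at time $t_e$ if admissible. Let $Y_v(t)$ count the edges at $v$ outside $H$. If $Y_v(t_v)\le d-k_v$ for all $v$, then all insertions are admissible. Comparing the path densities of the two jump processes shows that the density we want is
\begin{equation}\label{forced}
\BE'\Big[e^{-\int j(t)/U(t)\,dt}\prod_e\frac1{U(t_e-)}\ ;\ \cE_1,\ Y_v(t_v)\le d-k_v\text{ for all }v\Big].
\end{equation}
Here $\BE'$ refers to the forced process, and $j(t)$ is the number of admissible pairs in $H$.

Let $\Psi(t)=\prod_v\Psi_v(t)$, where
$$\Psi_v(t)=\BP\big[\Poi((t_v-t)_+)\le d-k_v-Y_v(\min(t,t_v))\big].$$
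Then $\Psi(0)=\prod_vp_{k_v}(t_v)$, and $\Psi(t_*)$ is the indicator of the conditions on the $Y_v$.

Call $v\in V(H)$ active if $t<t_v$. While $\Psi>0$, an active vertex has degree at most $(d-k_v)+(k_v-1)$. So it is unsaturated, and it gains edges outside $H$ at a rate $r_v\in[1-2d/U,1]$. There is $\alpha_v\in[0,1]$ such that $\Psi_v$ grows at relative rate $\alpha_v$ between jumps, and is multiplied by $1-\alpha_v$ when $Y_v$ jumps. The relative drift of $\Psi$ is therefore
$$\sum_v\alpha_v(1-r_v)+\frac1U\sum_{vw}\alpha_v\alpha_w\in\Big[0,\ \frac{3d\min(s,U)^2}U\Big].$$
The sums run over active vertices, and over admissible pairs of active vertices that are not edges of $H$.

Stop when the bounds in \eqref{Ubound} first fail. Until then the integrated relative drift is at most $C\int\min(s^2/(np),np)\,dt$. This is at most $Cs$, by splitting at $np(t)=s$ and using \eqref{tails}. So the event in \eqref{forced} has probability at most $e^{Cs}\Psi(0)$, which proves the upper bound.

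Now let $s$ and the times be bounded. The proof of Lemma \ref{Ulem} applies to the forced process: the drift bound at most doubles, and the insertions change $M$ by $O(1)$. So whp $\cE_1$ holds and $U(t_e-)\sim np(t_e)$. Up to the stopping time, the integrated drift of $\Psi$ and the exponent in \eqref{forced} are $O(1/n)$. This gives the asymptotic formula.
\end{proof}

Let $\cE$ be the event that $\cE_1$ holds, and that the vertices unsaturated at time $t_*$ all have degree $d-1$ and are pairwise non-adjacent. Assign the time $t_*$ to every edge that arrives after $t_*$. Let $\nu$ be Lebesgue measure on $[0,t_*]$ plus a unit mass at $t_*$.

\begin{coro}\label{allH}
The event $\cE$ holds whp. Let $H$ have $s$ vertices, all with degrees in $[1,d]$. For every measurable set $\Omega$ of edge times,
$$\BP[\cE,\ H\subset G,\ (t_e)\in\Omega]\le C^s\int_\Omega\prod_vp_{\deg_Hv}\Big(\max_{e\ni v}t_e\Big)\prod_e\frac{d\nu(t_e)}{np(t_e)}.$$
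\end{coro}
\begin{proof}
Use Theorem \ref{density} with $(k_v,t_v)=(2,t_*)$. On $\cE_1$, the expected number of vertices of degree at most $d-2$ at time $t_*$ is at most $Cnq(t_*)$. The expected number of adjacent unsaturated pairs is at most $Cnq(t_*)^2\int_0^{t_*}dt/p(t)$. Both are $o(1)$ by \eqref{tails}.

On $\cE$, the rest of the process adds a uniform maximum matching on $U=U(t_*)$ vertices. It contains $j$ given disjoint pairs with probability at most
$$\frac1{(U-1)(U-3)\cdots(U-2j+1)}\le\Big(\frac C{np(t_*)}\Big)^j.$$
Apply Theorem \ref{density} to the remaining edges of $H$, giving each endpoint $v$ of these pairs the requirement $(\deg_Hv,t_*)$.
\end{proof}

\section{Spectral moments}\label{smom}

A single eigenvalue has no effect on the limiting spectral distribution. We therefore take moments with respect to the vectors $\chi_\tau$. Define
$$h_\tau(t)=\begin{cases}q(\tau)/p(t)&t\le\tau,\\1&t>\tau.\end{cases}$$
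Inner products of functions are taken in $L^2(p\,dt)$.

\begin{theorem}\label{moments}
For fixed $\tau,\tau'\ge0$ and $k$, in probability,
$$\frac1n\chi_\tau^Ta_k(A)\chi_{\tau'}\to\begin{cases}p(\tau\vee\tau')&k=0,\\ \ip{h_\tau}{K^{k-1}h_{\tau'}}&k\ge1.\end{cases}$$
\end{theorem}
\begin{proof}
The case $k=0$ is Lemma \ref{Ulem}. Let $k\ge1$. The graph $G$ has few short cycles and at most $d$ unsaturated vertices. So, up to $o(n)$, we are counting paths $v_0\dots v_k$ with $v_0$ unsaturated at $\tau$ and $v_k$ unsaturated at $\tau'$.

First count the paths whose edge times $t_1,\dots,t_k$ are at most a fixed $T>\tau\vee\tau'$. An inner vertex $v_i$ has the requirement $(2,t_i\vee t_{i+1})$. The vertex $v_0$ has $(2,\tau)$ if $t_1<\tau$ and $(1,t_1)$ otherwise, so it contributes $p(t_1)h_\tau(t_1)$ to \eqref{dens}. The same applies to $v_k$. By Theorem \ref{density}, the expected count on $\cE_1$, divided by $n$, tends to
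$$\int_{[0,T]^k}p(t_1)h_\tau(t_1)\,p(t_k)h_{\tau'}(t_k)\prod_{i<k}q(t_i\vee t_{i+1})\prod_{i\le k}\frac{dt_i}{p(t_i)}.$$
For two disjoint paths \eqref{dens} factorizes, and $G$ has only $O(n)$ intersecting pairs of paths. So the variance is $o(n^2)$.

At most $dU(T)$ edges arrive after $T$, and each lies in $O(1)$ paths. Since $U(T)/n\to p(T)$, letting $T\to\infty$ completes the proof.
\end{proof}

Let $\varphi_j$ be a unit eigenfunction of $K$ for $\theta_j$. Let $J$ be the number of $j$ with $\theta_j>\sqrt{d-1}$, and let $\Pi_I$ be the spectral projection of $A$ on an interval $I$.

\begin{coro}\label{atoms}
There are $\alpha_1,\dots,\alpha_J>0$ with the following property. If $I$ is a closed interval disjoint from $[-\rho,\rho]$, and no $\Lambda_j$ is an endpoint of $I$, then in probability
$$\frac1n\chi_\tau^T\Pi_I\chi_{\tau'}\to\sum_{j:\ \Lambda_j\in I}\alpha_j\ip{h_\tau}{\varphi_j}\ip{h_{\tau'}}{\varphi_j}.$$
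Moreover, for each $j$ there is $\tau$ with $\ip{h_\tau}{\varphi_j}\ne0$.
\end{coro}
\begin{proof}
Let $\tau,\tau'$ range over a finite set. As a function of $I$, the left side is a positive matrix-valued measure on $[-d,d]$. By Theorem \ref{moments} it converges weakly in probability to a deterministic measure $\sigma$. By \eqref{nb}, for $y=z+(d-1)/z$ with $|z|$ large,
$$\int\frac{d\sigma_{\tau\tau'}(\lambda)}{y-\lambda}=\frac{p(\tau\vee\tau')+\ip{h_\tau}{(z-K)^{-1}h_{\tau'}}}{z-1/z}.$$
The map $z\mapsto y$ takes $\{|z|>\sqrt{d-1}\}$ conformally onto $\mathbb C\setminus[-\rho,\rho]$. There the right side is analytic, except for at most simple poles at $\Lambda_1,\dots,\Lambda_J$. By Stieltjes inversion, the part of $\sigma$ outside $[-\rho,\rho]$ consists of atoms at these points. The residues give the formula, with
$$\alpha_j=\frac{1-(d-1)/\theta_j^2}{\theta_j-1/\theta_j}.$$

Let $\Phi(t)=\int_0^t\varphi_j$. Then $\ip{h_\tau}{\varphi_j}=q(\tau)\Phi(\tau)+\int_\tau^\infty p\varphi_j$. Since $q-p=p'=\tau q'/(d-1)$, the derivative in $\tau$ is $q'(\tau)\big(\Phi+\tau\Phi'/(d-1)\big)$. If it vanished identically, $\tau^{d-1}\Phi$ would be constant, and so $\Phi=0$. This is impossible.
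\end{proof}

In particular, whp $A$ has an eigenvalue within $o(1)$ of each of $\Lambda_1,\dots,\Lambda_J$. It remains to show that there are no other outliers.

\section{Spectrum of the truncated graph}\label{strunc}

Fix $\ve$, and fix $x$ as in Section \ref{slin}. Constants in this section may depend on both. Let $u_i$ be the uniform probability vector on the unsaturated vertices of $G_i$. The structured part is represented by
$$P_i=2\sum_{j<i}u_ju_j^T.$$
The next theorem says that once this part is added, a small diagonal correction makes $B(G_m)$ positive.

\begin{theorem}\label{noise}
There is a random diagonal matrix $S$ such that $\BE\|S\|_F^2=o(n)$ and $B(G_m)+P_m+S\succ0$.
\end{theorem}
\begin{proof}
For $i\le m$ define
$$X_i=\min_S\big\{\Tr S-\log\det(B(G_i)+P_i+S)\big\}-i\log(1-x^2),$$
where $S$ ranges over diagonal matrices with $N:=B(G_i)+P_i+S\succ0$. By Hadamard's inequality the objective is at least a constant plus $\sum_v(N_{vv}-\log N_{vv})$. It also tends to infinity as $N$ approaches a singular matrix. So the minimum is attained. Clearly $X_0=0$.

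Let $S$ be the minimizer at step $i$, and let $R=N^{-1}$. Stationarity says that $R$ has unit diagonal, so $|R_{vw}|\le1$. The entries of $u_j$ are $O(1/n)$ for $j\le m$, so $P_i$ has bounded row sums and bounded trace. The equation $(NR)_{vv}=1$ now gives $|S_{vv}|\le C$. In particular $N\preceq CI$.

We first bound $S$ and $R$ in terms of $X_i$. Let $N_0=\psi(B(G_i))^{-1}$. The errors in Lemma \ref{local} are always $O(n)$, and $G_i\subset G_m$. So they are $o(n)$ in $L^1$, uniformly in $i\le m$. All $o(\cdot)$ terms below are meant in this sense.

Since $N-N_0=S+P_i+(B(G_i)-N_0)$, Lemma \ref{local} gives $\Tr N_0^{-1}(N-N_0)=\Tr S+o(n)$. Inserting this and the value of $\log\det N_0$ into \eqref{convex}, we get
\begin{equation}\label{close}
\|N-N_0\|_F^2\le CX_i+o(n),\qquad\text{and hence}\qquad\|S\|_F^2\le CX_i+o(n).
\end{equation}
The matrix $R-\psi(N)$ is positive semidefinite. Also $\Tr R=n=\Tr\psi(N_0)+o(n)$. So by \eqref{hw},
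$$\|R-\psi(N)\|_F\le\Tr(R-\psi(N))\le C\sqrt n\,\|N-N_0\|_F+o(n).$$
As $\|\psi(N)\|_F\le\sqrt n/b$, it follows that
\begin{equation}\label{overlap}
n^{-2}\|R\|_F^2\le CX_i/n+o(1).
\end{equation}

Now let $vw$ be the next edge. By Lemma \ref{update} with $u=u_i$, the same $S$ is allowed at step $i+1$, and
$$X_{i+1}-X_i\le2xg-2\bar g+C(\bar g^2+g^2+y_v^2+y_w^2).$$
The right side is bounded. Given the past, the randomly ordered pair $(v,w)$ is within $O(1/n)$ in total variation of two independent samples from $u_i$. For independent samples $g$ has mean $\bar g\ge0$, so the linear terms have mean $2(x-1)\bar g\le0$. By Jensen's inequality, each square has mean at most
$$\sum_{v,w}u_i(v)u_i(w)R_{vw}^2\le Cn^{-2}\|R\|_F^2.$$
With \eqref{overlap}, this gives
$$\BE X_{i+1}\le(1+C/n)\,\BE X_i+o(1).$$
There are $O(n)$ steps, so $\BE X_m\le o(n)$. The theorem follows from \eqref{close}.
\end{proof}

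We also need a bound on $P_m$ that does not depend on $\ve$:
\begin{equation}\label{hardy}
\|P_m\|\le8d.
\end{equation}
Indeed, let $\bar f_k$ be the mean of the $k$ largest values of $|f_v|$. Then $|u_i^Tf|\le\bar f_k$ for $k=\lceil n-2i/d\rceil$, and each $k$ arises from at most $d$ values of $i$. Hardy's inequality $\sum_k\bar f_k^{\,2}\le4\|f\|^2$ gives \eqref{hardy}.

\section{Edge Eigenvalues}\label{sedge}

The last $\ve n$ edges have little effect on a vector whose mass is spread out. They could matter for a localized vector, and we rule this out by showing that small sets are almost forests.

\subsection{Proof of Theorem \ref{main}}
Fix $\zeta>0$. In each of the following steps, the constants can be chosen so that the statement holds with probability at least $1-\zeta-o(1)$.

\medskip
\noindent\textbf{Step 1:} There is $T$ such that the edges arriving after time $T$ form a forest.

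\noindent\textbf{Step 2:} Given $\eta>0$, there is $\delta>0$ such that $|f^TAf|\le(\rho+\eta)\|f\|^2$ for all $f$ with at most $\delta n$ nonzero entries.

\noindent\textbf{Step 3:} Given $a>0$, there is $c>0$ such that the following holds. If $\|f\|=1$, $|\mu|\ge\rho+a$ and $\|Af-\mu f\|\le c$, then $|f^T\chi_t|\ge c\sqrt n$ for some $t$.
\medskip

We first deduce the theorem from Step 3.

\begin{proof}[Proof of Theorem \ref{main}]
Take $0<a<\Lambda_J-\rho$, and let $c$ be as in Step 3. The unsaturated sets are nested. So by Lemma \ref{Ulem} there is a fixed finite set $\mathcal T$ of times such that whp every $\chi_t$ is within distance $c\sqrt n/2$ of some $\chi_\tau$ with $\tau\in\mathcal T$.

Cover $\{\rho+a\le|\mu|\le d\}$ by finitely many closed intervals of length at most $c$. Take them inside $\{|\mu|\ge\rho+a\}$, with disjoint interiors and with no $\Lambda_j$ as an endpoint. Let $I$ be one of them, containing $r$ of the $\Lambda_j$. By Corollary \ref{atoms}, the Gram matrix of the vectors $\Pi_I\chi_\tau/\sqrt n$, $\tau\in\mathcal T$, tends to a matrix of rank at most $r$.

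Suppose that $A$ has more than $r$ eigenvalues in $I$. Then some unit vector $f$ in the range of $\Pi_I$ has $f^T\chi_\tau=o(\sqrt n)$ for all $\tau\in\mathcal T$. So $|f^T\chi_t|<c\sqrt n$ for all $t$, contrary to Step 3.

Since $\zeta$ is arbitrary, whp $A$ has at most $J$ eigenvalues above $\rho+a$ and none below $-\rho-a$. By Corollary \ref{atoms} there is one near each of the distinct numbers $\Lambda_1,\dots,\Lambda_J$. Letting $a\to0$ and using \eqref{bulk} proves the theorem.
\end{proof}

It remains to prove the three steps.

\medskip
\noindent\textbf{Step 1.} Consider the symmetric kernel $q(s\vee t)/\sqrt{p(s)p(t)}$ on $L^2((T,t_*],\nu)$. By \eqref{tails}, its squared Hilbert--Schmidt norm is at most
$$C\int_{t>T}\frac{q(t)^2}{p(t)^2}\,d\nu(t)\le\frac CT.$$
By Corollary \ref{allH}, the expected number on $\cE$ of $k$-cycles with all times after $T$ is at most $C^k$ times the trace of the $k$th power of this kernel. So it is at most $(C/\sqrt T)^k$. The sum over $k\ge3$ is less than $\zeta$ for large $T$.

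\medskip
\noindent\textbf{Step 2.} Take $T$ from Step 1. Let $H$ have $s$ vertices and $\ell$ edges, with all degrees in $[1,d]$, and let $F\subset H$ be a forest. We claim that
\begin{equation}\label{forest}
\BP[\cE,\ H\subset G,\ F\text{ is the set of edges of $H$ after }T]\le(C_T/n)^\ell.
\end{equation}
Use Corollary \ref{allH}. Bound the factor of each vertex by the corresponding factor for $F$, or by $1$ if the vertex meets no edge of $F$. Each edge outside $F$ then contributes at most $T/(np(T))$.

Root each tree of $F$ and integrate from the leaves upwards. By \eqref{tails}, a vertex of degree $k$ in $F$ whose parent edge has time $t$ contributes
$$\int p_k(t\vee t_2\vee\dots\vee t_k)\,d\nu(t_2)\cdots d\nu(t_k)\le Cp(t).$$
This cancels the factor $1/p(t)$ of the parent edge. A root contributes at most $C\int p\,d\nu\le C$. This proves \eqref{forest}.

Let $\eta'=\eta/\sqrt{d-1}$. Suppose that some set $V$ of at most $\delta n$ vertices spans more than $(1+\eta')|V|$ edges. Removing isolated vertices leaves such an $H$ with $s\le\delta n$ and $(1+\eta')s<\ell\le ds/2$. Given $s$ and $\ell$, there are at most $(3n/s)^s(2s)^\ell2^\ell$ choices of $H$ and $F$. So the probability that this happens together with $\cE$ and the event of Step 1 is at most
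$$\sum_{1\le s\le\delta n}\big(C_T'(s/n)^{\eta'}\big)^s.$$
This is $o(1)$ once $C_T'\delta^{\eta'}\le1/2$. Now apply Lemma \ref{orient} to the support of $f$.

\medskip
\noindent\textbf{Step 3.} Define $x_0\in(0,1/\sqrt{d-1})$ by $1/x_0+(d-1)x_0=\rho+a/4$. Choose $\eta>0$ small in terms of $a$ and $d$ only, take $\delta$ from Step 2, and require $c\le\eta$. We split $f$ according to the size of its entries, in the spirit of \cite{FKS}.

Let $L_j=\eta^{-j}/\sqrt{\delta n}$. For some $0\le j<\lceil\eta^{-2}\rceil$, the entries with modulus in $(L_j,L_{j+1}]$ have total square at most $\eta^2$. Write $f=f_1+f_2+f_3$, where the three parts hold the entries below, in and above this range. Then $\|f_2\|\le\eta$, the vector $f_3$ has at most $\delta n$ nonzero entries, and
$$|f_1^TAf_3|\le dL_j\|f_3\|_1\le d\eta.$$
Taking the inner product of $Af-\mu f$ with $f_3$ and using Step 2 gives
$$|\mu|\,\|f_3\|^2\le(\rho+\eta)\|f_3\|^2+(2d+1)\eta.$$
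So $\|f-f_1\|^2\le C\eta/a$, with $C$ depending only on $d$. For small $\eta$ it follows that $|f_1^TAf_1|\ge\rho+3a/4$.

We have $\|f_1\|_\infty^2\le C(\eta,\delta)/n$. So we can fix $\ve$, independently of $f$, such that replacing $G$ by $G_m$ changes $f_1^TAf_1$ by at most $a/8$. Apply Theorem \ref{noise} for both $x=\pm x_0$. Whp, for both signs and uniformly in $f$,
$$|f_1^TSf_1|\le\|f_1\|_\infty^2\sqrt n\,\|S\|_F=o(1).$$
Give $x$ the sign of $f_1^TAf_1$. By \eqref{bethe},
$$(1-x^2)f_1^TB(G_m)f_1\le1+(d-1)x^2-xf_1^TA_{G_m}f_1\le-3ax_0/8.$$
Since $B(G_m)+P_m+S\succ0$, this forces $f_1^TP_mf_1\ge ax_0/4$.

By \eqref{hardy} and the choice of $\eta$, we get $f^TP_mf\ge ax_0/8$. Hence $(f^Tu_i)^2\ge ax_0/(8dn)$ for some $i<m$. The vector $u_i$ is some $\chi_t$ divided by a number that is at least $2\ve n/d$. Step 3 follows, for $c$ small enough. \qed

\section{Comparison with the uniform model}

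We begin with the size of $\theta_2$. Let $Z$ have the Gamma density $\gamma(t)=t^de^{-t}/d!$. Given $\varphi$, put
$$h(t)=\frac1t\int_0^t\varphi,\qquad\mathcal D(h)=\frac1d\int_0^\infty t^2p(t)h'(t)^2\,dt.$$
We have $\varphi^2=t^2h'^2+(th^2)'$ and $-tp'=d\gamma$. Integration by parts and formula \eqref{Kform} in the Appendix give
\begin{equation}\label{ray}
\|\varphi\|^2=d\,\mathcal D(h)+d\,\BE h(Z)^2,\qquad\ip\varphi{K\varphi}=d(d-1)\,\BE h(Z)^2.
\end{equation}
This holds for smooth $\varphi$ growing at most like $e^{\alpha t}$ with $\alpha<1/2$. Likewise $\ip\varphi1=d\,\BE h(Z)$.

\begin{lemma}\label{poinc}
Let $\kappa=\sqrt{d-1}-1$.
\begin{enumerate}
\item If $3\le d\le16$, then $\mathcal D(h)\ge\kappa\Var h(Z)$ for all bounded smooth $h$.
\item If $d\ge40$, then $\mathcal D(h)<\kappa\Var h(Z)$ for some $h(t)=e^{\alpha t}$ with $0<\alpha<1/2$.
\end{enumerate}
\end{lemma}

The calculation is in the Appendix.

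\begin{proof}[Proof of Theorem \ref{range}]
In the first case, \eqref{ray} gives
$$\|\varphi\|^2\ge\frac{\ip\varphi{K\varphi}}{\sqrt{d-1}}-\frac\kappa d\ip\varphi1^2$$
for smooth compactly supported $\varphi$, and so for all $\varphi$ by density. Since $\varphi_2\perp1$, we get $\theta_2\le\sqrt{d-1}$.

In the second case, $\mathcal D(h)<\kappa\,\BE h(Z)^2$ for all nonzero $h$ in the span of $1$ and $e^{\alpha t}$. By \eqref{ray}, $\ip\varphi{K\varphi}>\sqrt{d-1}\,\|\varphi\|^2$ for all nonzero $\varphi$ in a two-dimensional space. So $\theta_2>\sqrt{d-1}$.
\end{proof}

For Theorem \ref{far} we use two known results.

\begin{theorem}[Friedman \cite{F}]\label{fried}
For fixed $d\ge3$ and $a>0$, the second eigenvalue of a uniformly random $d$-regular graph is whp at most $\rho+a$.
\end{theorem}

\begin{theorem}[see Section 2 of \cite{W}]\label{pairing}
Match $dn$ half-edges, $d$ at each vertex, uniformly at random. The resulting multigraph is simple with probability bounded away from zero, and is uniform when conditioned on being simple. If a function $Y$ of the matching changes by at most $L$ when two pairs are switched, then $\BP[|Y-\BE Y|\ge t]\le2e^{-ct^2/(L^2n)}$, with $c=c(d)>0$.
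\end{theorem}

\begin{proof}[Proof of Theorem \ref{far}]
Fix $\mu\in(\rho,\Lambda_2)$. By Corollary \ref{atoms}, some limiting measure $\sigma_{\tau\tau}$ has an atom at $\Lambda_2<d$. Approximating a bump function at $\Lambda_2$, we find a polynomial $r$ with $r(d)=0$ and
$$4\beta:=\int(\lambda-\mu)r(\lambda)^2\,d\sigma_{\tau\tau}(\lambda)>0.$$
The entries of $r(A)\chi_\tau$ are bounded by a constant $L$. Their sum is $O(1)$, because $r(d)=0$ and all but $d$ vertices have degree $d$. Define
$$Y(H)=\max_{\|f\|_\infty\le L}\Big\{f^TA_Hf-\mu\|f\|^2-\frac dn\Big(\sum_vf_v\Big)^2\Big\},$$
and let $\mathcal B_n=\{H:Y(H)\ge3\beta n\}$. The test vector $r(A)\chi_\tau$ shows that $G\in\mathcal B_n$ whp.

Adding or deleting an edge changes $Y$ by at most $2L^2$. By Theorem \ref{fried}, $Y=0$ whp for the uniform graph. So in the pairing model $Y=0$ with probability bounded away from zero, and Theorem \ref{pairing} gives $\BE Y=O(\sqrt n)$. The same theorem now shows that the uniform graph has $Y\le\beta n$ with probability at least $1-e^{-cn}$. Such a graph differs from each member of $\mathcal B_n$ in at least $\beta n/L^2$ edges.
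\end{proof}

\section{Appendix}

\noindent\textbf{Properties of $K$:} The kernel of $K$ with respect to $p\,dt$ is $q(s\vee t)/(p(s)p(t))$. It is symmetric, and by \eqref{tails} it is square integrable. So $K$ is compact and self-adjoint.

Let $\omega=-q'=t^{d-2}e^{-t}/(d-2)!$ and $\Phi(t)=\int_0^t\varphi$. By Fubini's theorem,
\begin{equation}\label{Kform}
p(t)(K\varphi)(t)=\int_t^\infty\omega\Phi,\qquad\ip\varphi{K\varphi}=\int_0^\infty\omega\Phi^2.
\end{equation}
So $K$ is positive definite. Since $t\omega=-(d-1)p'$, we have $K1=d-1$, and the Schur test gives $\|K\|=d-1$. An eigenfunction with eigenvalue $\theta$ satisfies $-\theta(p\Phi')'=\omega\Phi$ and $\Phi(0)=0$. These conditions determine $\Phi$ up to a scalar, so the eigenvalues are simple.

\medskip
\noindent\textbf{Proof of Lemma \ref{local}:} For a finite tree $T$ of maximum degree at most $d$, direct multiplication gives $B(T)^{-1}(v,w)=x^{\operatorname{dist}(v,w)}$. The same formula holds on the infinite $d$-regular tree. There $B\succeq bI$, since the adjacency operator has norm $\rho$. As $B(T)^{-1}$ is a principal submatrix of the inverse on the infinite tree, $B(T)\succeq bI$ as well.

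All the matrices $B(\cdot)$ have spectrum in a fixed bounded interval. Let $g$ be continuous, and suppose that the ball of radius $r$ around $v$ in $H$ induces a tree $T$. Approximate $g$ by polynomials. For $w=v$ or $w$ adjacent to $v$, this shows that $g(B(H))(v,w)-g(B(T))(v,w)\to0$ uniformly as $r\to\infty$. For each $r$, all but $o(n)$ vertices have such a ball. The choices $g(y)=(b-y)_+^2$ and $g=\psi$ prove the first two estimates. They also show that, on all but $o(n)$ edges, the $2\times2$ block of $\psi(B(H))$ is $(I+Q)^{-1}+o(1)$.

This holds uniformly, with the same $b$, if $x$ is replaced by any $\xi$ between $0$ and $x$. Write $B_\xi,Q_\xi$ for the corresponding matrices, and let $\ell(y)=\int_1^y\psi$. Then
$$\frac d{d\xi}\Tr\ell(B_\xi)=\Tr\psi(B_\xi)B_\xi'=e(H)\frac d{d\xi}\log\det(I+Q_\xi)+o(n).$$
Integrating gives $\Tr\ell(B(H))=-e(H)\log(1-x^2)+o(n)$. By \eqref{hw}, this differs by $o(n)$ from $\Tr\ell(N_0)=\log\det N_0$.

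\medskip
\noindent\textbf{Proof of Lemma \ref{poinc}(1):} We use Chen's test function method \cite{Chen}. Let $r=\sqrt{d-1}$, $\beta=5r/4$ and $t_0=d+1-\beta>0$. The ratio $M=-p/p'$ satisfies $M'=M(1-(d-1)/t)-1$, and tends to $1$ at infinity. Put
$$W=t^\beta p/d,\qquad F=-W'/\gamma=t^{\beta-1}-\beta t^{\beta-2}M.$$
Then
$$F'=t^{\beta-2}(2\beta-1-\beta V),\qquad\text{where }V=M\,(t-t_0)/t.$$
The function $V$ is nonpositive for $t\le t_0$ and tends to $1$ at infinity. At a critical point $t=t_0+y$ with $y>0$, the equation for $M'$ gives
$$V=\frac{y^2}{y^2-(\beta-2)y+t_0}\le1+\frac{(\beta-2)^2}{4d-\beta^2}.$$
So this bound holds everywhere. Consequently $F'\ge\kappa t^{\beta-2}$, provided that $(\beta-r)(4d-\beta^2)\ge\beta(\beta-2)^2$. This condition simplifies to $43r^2-200r+128\le0$. It holds at $r=\sqrt2$ and at $r=\sqrt{15}$, and so for $3\le d\le16$.

Since $W$ vanishes at $0$ and $\infty$, we have $\BE F(Z)=0$ and
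$$\iint_{s<y<t}(F(t)-F(s))\gamma(s)\gamma(t)\,ds\,dt=W(y).$$
By Cauchy--Schwarz, $(h(t)-h(s))^2\le(F(t)-F(s))\int_s^th'^2/F'$. Integrating against $\gamma(s)\gamma(t)$ over $s<t$ gives
$$\Var h(Z)\le\int_0^\infty\frac{h'^2W}{F'}\le\frac{\mathcal D(h)}\kappa.$$

\medskip
\noindent\textbf{Proof of Lemma \ref{poinc}(2):} Let $r=\sqrt{d+1}$, $u=0.9/r$, $\alpha=u/(1+u)$ and $y=1-2\alpha$. For $h=e^{\alpha t}$,
$$y^{d+1}\Var h(Z)=1-(1-u^2)^{d+1}\ge1-e^{-0.81}>0.555.$$
Integrating $p$ term by term, and then extending the sum to all $j\ge0$, gives
\begin{align*}
y^{d+1}\mathcal D(h)&=\frac{(1-y)^2}{4dy}\sum_{j=0}^{d-1}(d-j)(d-j+1)y^j\\
&\le\frac{(d+1)u}{2(1-u)}-\frac12+\frac{1-u}{4du}\\
&\le0.45r-0.095+\frac{0.3645}{r-0.9}+\frac1{3.6r}.
\end{align*}
For $d\ge40$ this is at most $0.45r+0.015$. It therefore suffices that
$$0.555\sqrt{d-1}-0.45\sqrt{d+1}>0.57.$$
The left side increases with $d$, and exceeds $0.58$ at $d=40$.

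\end{document}
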